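\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Entropy, positive powers and beta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the real Laurent polynomials, in any number of variables, whose large powers have nonnegative coefficients. We then determine the spectral radii of irreducible matrices over $\N[x,x^{-1}]$. This answers the question ``What can be a beta function?'' for Markov chains with cyclic ratio group, and extends Lind's theorem on Perron numbers to algebraic functions. Besides the inequality of Perron we find a new obstruction, governed by the Arf closure of the Puiseux exponents, and we show that there is no other. Both proofs use a saddle point estimate whose exponential rate resembles the entropy formula by which Connes recovers addition from characteristic one.
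\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to decide when a polynomial, or an algebraic function, can be built from monomials without subtraction. The exponential rates which we meet resemble a formula from the Witt construction in characteristic one of Connes \cite{Connes}. It recovers the sum of positive numbers from the maximum, the product and the fractional powers, the missing ingredient being the entropy:
\begin{equation}\label{witt}
y_0+\dots+y_m=\max_\alpha\, w(\alpha)\prod y_i^{\alpha_i},\qquad w(\alpha)=\prod\alpha_i^{-\alpha_i}.
\end{equation}
Here $\alpha$ runs over probability vectors, and the maximum is reached when $\alpha$ is proportional to $y$. For a sum of monomials $\beta$ this gives
\begin{equation}\label{wbeta}
\beta(x)=\max_\alpha\, w_\beta(\alpha)\,x^\alpha,\qquad w_\beta(\alpha)=\inf_{x>0}\beta(x)\,x^{-\alpha}.
\end{equation}
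No minus sign occurs in this way of writing $\beta$. Yet it remains valid when $\beta$ has negative coefficients, or is only algebraic, as long as $\log\beta$ is convex in $\log x$. We shall try to identify the coefficient of $x^{n\alpha}$ in $\beta^n$ with the positive number $w_\beta(\alpha)^ne^{o(n)}$, and then return from $\beta^n$ to $\beta$ by a fractional power.

The difficulty lies on the boundary of the Newton polytope, which is what remains of $\beta$ in characteristic one. There the second derivative $-1/\alpha_i$ of the entropy is infinite. We show in \S\ref{secent} that it absorbs every perturbation of second order of the sum \eqref{witt}, whatever its sign. Thus only the terms of first order at the boundary have to be positive, and the rest of the paper consists in finding out which terms these are. We do this for two problems.

The first is to characterize the real Laurent polynomials $p$ such that $p^n$ has nonnegative coefficients for all large $n$. Handelman \cite{H} showed that one such power suffices if $p(1,\dots,1)>0$. In one variable the problem was studied by De Angelis \cite{DA1,DA3} and by Bergweiler and Eremenko \cite{BE}, and solved by Michelen and Sahasrabudhe \cite{MS}. In several variables the best results known to us are those of Tan and To \cite{TT1,TT2}. They treat the case where the Newton polytope is smooth and all the coefficients which it allows in $p^n$ are strictly positive. Theorem \ref{powers} in \S\ref{secpow} solves the problem with no restriction. Each face of the polytope gives a monoid, and the terms of first order are the atoms of this monoid.

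The second problem comes from ergodic theory. The beta function of a Markov chain $P$, introduced by Tuncel \cite{Tuncel}, is the spectral radius $\beta_P(t)$ of the matrix $(P_{ij}^t)$. It is one of the basic invariants of coding theory for such chains \cite{Schmidt,MT}. Suppose that the ratios of the weights of cycles of equal length generate a cyclic group $\tau^\Z$. Then one has (cf.\ \cite{PS})
\[
\beta_P(t)=\beta(\tau^t)/\beta(\tau)^t,
\]
where $\beta(x)$ is the spectral radius of an irreducible matrix over $\N[x^{\pm1}]$. A ratio group of rank $d$ leads in the same way to $d$ variables. For $d=0$ Lind \cite{Lind} proved that the possible spectral radii are the roots of Perron numbers. The question of which functions occur in general is the subject of \S10 of Boyle's list \cite{Boyle}. The closest earlier work is that of De Angelis \cite{DA2} on polynomial beta functions. He found the necessary inequality $|\beta(z)|<\beta(|z|)$ for $z\notin\R_+$. He showed it to be sufficient for polynomials in one variable whose two lowest exponents, and whose two highest exponents, are consecutive.

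Theorem \ref{main} in \S\ref{secbeta} gives the complete answer for $d=1$, for all algebraic functions. Here a term of the Puiseux expansion is of second order as soon as its exponent has the form
\begin{equation}\label{abc}
a+b-c,\qquad c<a,\quad c<b,
\end{equation}
in terms of earlier ones. This is the operation which Arf \cite{Arf} met in blowing up branches of curves. We prove the necessity of the resulting conditions in \S\ref{secnec}. In \S\ref{secblow} we blow up $\beta$ at $0$ and $\infty$ until \S\ref{secent} applies, and in \S\ref{secmat} we construct the matrix. The question of \cite{Boyle} for $d\ge2$ is not settled here; we return to it in \S\ref{seclast}.

Throughout, $\N$ contains $0$.

\section{Entropy and the coefficients of large powers}\label{secent}

\begin{lem}\label{curv}
Let $\psi$ be holomorphic near $0\in\C$ and real on $\R$. If $\re\psi(\zeta)<\psi(\re\zeta)$ for all small non-real $\zeta$, then $\psi''(0)>0$.
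\end{lem}

\begin{proof}
The function $\psi$ is not affine. After removing its affine part one has $\psi=c\zeta^k+\cdots$ with $k\ge2$ and $c\neq0$, and then $c(\cos kt-\cos^kt)\le0$ for all real $t$. For $k\geq3$ the bracket is negative at $\pi/k$ and positive at $2\pi/k$. Thus $k=2$ and $c>0$.
\end{proof}

The next estimate uses the saddle point method, as do \cite{DA3,TT1,MS}. Let $r,m\ge0$ and $o=(s_0,0)\in\R^r\times\R^m$. Let $\phi(s,y)$ and $a(s,y)$ be holomorphic near $o$ and real at real points, with
\begin{equation}\label{hyp1}
a(o)>0,\qquad \Sigma=\partial_s^2\phi(o)\ \text{positive definite},\qquad \partial_{y_i}\phi(o)>0\quad\forall i.
\end{equation}
Let $T_n=\sum c_n(j,k)e^{j\cdot s}y^k$, where $j\in\Z^r$ and $k\in\N^m$, be series with real coefficients which converge for $(\re s,y)$ in a fixed neighborhood of $o$. We assume that for each small $\eta>0$ there is $\kappa<1$ such that
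\begin{equation}\label{hyp2}
T_n(s+i\theta,y)={\bf 1}_{|\theta|\le\eta}\,(ae^{n\phi})(s+i\theta,y)+O(\kappa^ne^{n\phi(o)}),
\end{equation}
uniformly for $\theta\in[-\pi,\pi]^r$ and $(s,y)$ near $o$ in $\R^r\times\C^m$.

\begin{prop}\label{local}
Suppose that $j/n\to\alpha=\partial_s\phi(o)$ and $k/n\to0$ along a sequence of triples $(n,j,k)$ with $n\to\infty$. Then $c_n(j,k)>0$ for large $n$, and
\[
c_n(j,k)^{1/n}\to e^{\phi(o)-\alpha\cdot s_0}.
\]
\end{prop}

\begin{proof}
We may pass to a subsequence on which the set of $i$ with $k_i=0$ is constant. Setting these $y_i$ equal to $0$, we may assume that all $k_i\ge1$. We integrate on the torus given by the case of equality in \eqref{wbeta}, that is
\[
\partial_s\phi(s,y)=j/n,\qquad y_i\,\partial_{y_i}\phi(s,y)=k_i/n.
\]
By \eqref{hyp1} the Jacobian of these equations at $o$ is block triangular and invertible. They thus have a real solution $(s,y)\to o$, with $y_i>0$ of the order of $k_i/n$. Put
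\begin{align*}
E(\theta,\psi)&=n\big(\phi(s+i\theta,ye^{i\psi})-\phi(s,y)\big)-ij\cdot\theta-ik\cdot\psi,\\
E_0(\theta,\psi)&=-\tfrac n2\,\theta\cdot\Sigma\theta+\sum_l k_l(e^{i\psi_l}-1-i\psi_l).
\end{align*}
Cauchy's formula and \eqref{hyp2} give $c_n(j,k)=e^{n\phi(s,y)-j\cdot s}y^{-k}I_n$, where, up to an exponentially small error,
\[
I_n=(2\pi)^{-r-m}\int_{|\theta|\le\eta}\int_{[-\pi,\pi]^m}a(s+i\theta,ye^{i\psi})\,e^{E}\,d\psi\,d\theta .
\]
Both $E$ and $E_0$ vanish at the origin together with their gradients. With $\epsilon=|\theta|+o(1)$ one has
\begin{gather*}
\partial_\theta^2(E-E_0)=O(n\epsilon),\qquad \partial_\theta\partial_{\psi_l}(E-E_0)=O(k_l),\\
\partial_{\psi_l}\partial_{\psi_{l'}}(E-E_0)=O(\delta_{ll'}k_l\,\epsilon+k_lk_{l'}/n).
\end{gather*}
Let $Q=n|\theta|^2+\sum k_l\psi_l^2$. Since $k=o(n)$, Taylor's formula gives $E-E_0=O(\epsilon Q)$. Moreover $\re E_0\le-2cQ$ for a constant $c>0$. For $\eta$ small it follows that
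\[
ae^E-a(o)e^{E_0}=O\big(\epsilon(1+Q)e^{-cQ}\big).
\]
The integral of this error is $o(J)$, where $J=n^{-r/2}\prod k_l^{-1/2}$. The integral of $e^{E_0}$ is the product of a Gaussian integral and of the numbers $2\pi e^{-k_l}k_l^{k_l}/k_l!$. It is positive and, by Stirling's formula, of the order of $J$. Hence so is the real number $I_n$. Finally $J^{1/n}\to1$ and $y^{-k/n}\to1$.
\end{proof}

\section{Polynomials with positive powers}\label{secpow}

Let $p=\sum_{a\in A}p_ax^a$ be a non-zero real Laurent polynomial with support $A\subset\Z^d$. Let $F$ be a non-empty face of its Newton polytope, possibly the whole polytope. Choose $a_F\in A\cap F$. We let $L_F$ be the group generated by $(A\cap F)-a_F$, and $M_F\subset\Z^d/L_F$ the monoid generated by the classes of $A-a_F$.

A linear form defining $F$ is positive on $M_F\setminus\{0\}$. Hence $M_F$ is generated by its \emph{atoms}, the non-zero elements which are not sums of two non-zero elements. Each atom is the class of an element of $A-a_F$. We put
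\[
p_{F,\gamma}=\sum_{a-a_F\in\gamma}p_ax^a\quad(\gamma\in M_F),\qquad p_F=p_{F,0}=\sum_{a\in A\cap F}p_ax^a.
\]
None of these objects depends on $a_F$. We write $|z|=(|z_1|,\dots,|z_d|)$.

\begin{thm}\label{powers}
The following are equivalent.
\begin{enumerate}
\item $p^n$ has nonnegative coefficients for all large $n$.
\item $p(1,\dots,1)>0$ and $p^N$ has nonnegative coefficients for some $N\geq1$.
\item For every face $F$:
\begin{enumerate}
\item $p_F$, and $p_{F,\gamma}$ for each atom $\gamma$ of $M_F$, are strictly positive on $(0,\infty)^d$;
\item $|p_F(z)|<p_F(|z|)$ for $z\in(\C^\times)^d$, unless $z^l>0$ for all $l\in L_F$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
When considering a face $F$ we multiply $p$ by a monomial so that $a_F=0$. Taking $n$ odd shows that (1) implies (2).

Assume (2). Then $p$ does not vanish on $(0,\infty)^d$, so it is positive there. The polynomial $p_F$ is a limit of rescalings of $p$, so it is nonnegative there. The components of $p^N$ in the class $0$ and in an atom $\gamma$ are
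\[
p_F^N\qquad\text{and}\qquad Np_F^{N-1}p_{F,\gamma}.
\]
They are non-zero and have nonnegative coefficients. This gives (a), and also $|p_F(z)|\le p_F(|z|)$. In case of equality, the character $u=z/|z|$ is constant on the support of $p_F^N$. Then $p_F(ux)^N$ is proportional to $p_F(x)^N$, and so $p_F(ux)$ is proportional to $p_F(x)$. Thus $u$ is trivial on $L_F$, which gives (b).

Assume (3), and suppose that for infinitely many $n$ some exponent $u_n$ has a negative coefficient in $p^n$. Along a subsequence $u_n/n$ tends to a point $\alpha$ in the relative interior of a face $F$. Let $g_1,\dots,g_m\in\Z^d$ represent the atoms of $M_F$, and identify $L_F$ with $\Z^r$. For each $a\in A$ choose a decomposition
\[
a=j(a)+\sum_i k_i(a)g_i,\qquad j(a)\in L_F,\quad k(a)\in\N^m,
\]
and lift $p$ to $\tilde p(s,y)=\sum p_ae^{j(a)\cdot s}y^{k(a)}$. An atom has only the trivial decomposition. Hence $\tilde p(s,0)$ is $p_F$ and $\partial_{y_i}\tilde p(s,0)$ is $x^{-g_i}p_{F,g_i}$, both viewed as functions of a character of $L_F$. Every character of $L_F$ extends to $\Z^d$, and a positive one has a positive extension, so (a) and (b) apply to these functions.

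The coefficient of $x^{u_n}$ in $p^n$ is the sum of the coefficients of $\tilde p^n$ at the pairs $(j,k)$ with $j+\sum k_ig_i=u_n$. Choose such a pair with a negative coefficient. Applying a linear form which defines $F$ gives $k/n\to0$, and then $j/n\to\alpha$.

By (b) and Cauchy's inequality, $\tilde p(s,0)\ge|p_a|e^{a\cdot s}$ for $a\in A\cap F$ and real $s$. As $\alpha$ is interior to $F$, the infimum of $\tilde p(s,0)e^{-\alpha\cdot s}$, which is the coefficient $w_{p_F}(\alpha)$ of \eqref{wbeta}, is reached at some $s_0$. Take $\phi=\log\tilde p$, amplitude $1$, and $T_n=\tilde p^n$. Then \eqref{hyp1} follows from (a), (b) and Lemma \ref{curv} applied along each real direction, and \eqref{hyp2} follows from (b). Proposition \ref{local} shows that the chosen coefficient is positive for large $n$, a contradiction.
\end{proof}

Condition (3) is a finite list of first order statements about real numbers. By Tarski's theorem, property (1) is therefore decidable for polynomials with rational coefficients.

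\section{Beta functions}\label{secbeta}

From now on there is one variable $x>0$.

\subsection{Perron functions}

A \emph{beta function} is the spectral radius of a non-zero irreducible matrix over $\N[x^{\pm1}]$. The following closure properties are known (cf.\ \cite{DA2}). For a semi-ring $S$ and a set $V$ we write $SV$ for the set of linear combinations.

\begin{lem}\label{closure}
A positive function $\beta$ is a beta function if and only if there is a finite non-empty set $V$ of positive functions with $\beta V\subset\N[x^{\pm1}]V$. It is enough that $\beta V\subset\N[x^{\pm1},\delta]V$ for a beta function $\delta$. For integers $e$ and $N\ge1$, $\beta$ is a beta function if and only if $x^e\beta^N$ is one.
\end{lem}

\begin{proof}
The entries of a Perron eigenvector give $V$. Conversely $V$ is a positive eigenvector of a matrix over $\N[x^{\pm1}]$, and we restrict to an irreducible class from which no edge leaves. For the second assertion take the products of the elements of $V$ with those of a set attached to $\delta$. For the third use $V=\{1\}$ and $V=\{1,\beta,\dots,\beta^{N-1}\}$.
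\end{proof}

\begin{defn}
A \emph{Perron function} is a positive continuous function $\beta$ for which there is a monic irreducible $\chi\in\Z[x^{\pm1}][t]$ with two properties. First, $\beta(x)$ is a simple root of $\chi(x,\cdot)$ for each $x>0$. Second, $|t|<\beta(|z|)$ at all points of the curve
\[
\cC=\{(z,t)\in\C^\times\times\C\mid\chi(z,t)=0\}
\]
other than the \emph{positive points} $(x,\beta(x))$.
\end{defn}

\begin{lem}\label{normal}
The beta functions which are monomials are the $cx^e$ where $e\in\Q$ and a power of $c>0$ is a Perron number. The others are the positive solutions of $\beta(x)^N=x^e\beta_1(x^l)$, where $N,l\ge1$ and $e$ are integers and $\beta_1$ is both a Perron function and a beta function.
\end{lem}

\begin{proof}
These are beta functions by \cite{Lind} and Lemma \ref{closure}. Conversely, view the matrix as a graph whose edges carry monomials. Let $\Lambda\subset\Z^2$ be generated by the pairs (exponent, length) of closed paths. If $\Lambda$ has rank one, then $\beta$ is a monomial and $c=\beta(1)$ is the spectral radius of an irreducible matrix over $\N$.

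Otherwise $\Lambda$ has a basis $(l,0),(e,N)$. After conjugation by a diagonal matrix of monomials, the restriction of the $N$-th power to a cyclic class is $x^eA_1(x^l)$, where the group of $A_1$ is $\Z^2$. Let $\beta_1$ be the spectral radius of $A_1$. It is an analytic simple root of the characteristic polynomial, hence of one irreducible factor. The eigenvalues $t$ of $A_1(z)$ satisfy $|t|\le\beta_1(|z|)$. By Wielandt's theorem, equality forces $(z/|z|)^j=(t/|t|)^n$ for every closed path of exponent $j$ and length $n$, and therefore $z,t>0$.
\end{proof}

\subsection{The condition at the boundary}

A discrete set $H\subset\Q_{\geq 0}$ containing $0$ is an \emph{Arf set} if $a+b-c\in H$ whenever $a,b,c\in H$ and $c\le a,b$. It is then a monoid. A \emph{relation} for $k>0$ is a triple $(a,b,c)$ of elements of $H$ which expresses $k$ in the form \eqref{abc}. Its three entries are smaller than $k$.

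We call $k\in H\setminus\{0\}$ \emph{new} if it has no relation. Removing a new element leaves an Arf set, and by induction any Arf set containing the new elements contains $H$. Thus $H$ is the smallest Arf set containing a given subset exactly when that subset contains the new elements. If $m$ is the least positive element of $H$, then
\begin{equation}\label{Hprime}
H'=\{k-m\mid k\in H,\ k>0\}
\end{equation}
is an Arf set containing $H$.

Let $\beta$ be a Perron function, $\cO=\Z[x^{\pm1}][\beta]$, and $K$ its field of fractions. We identify $h\in K$ with its real Puiseux expansion as $x\to0^+$. A \emph{branch} is an embedding $h\mapsto h^\sigma$ of $K$, over $\Q(x)$, in the field of complex Puiseux series. For Puiseux series $u'$ and $u>0$ we write
\[
u'\prec u\ \text{ if }\ \lim|u'|/u<1,\qquad u'\approx u\ \text{ if }\ \lim u'/u\ \text{ is a root of unity}.
\]

Let $h=\lambda x^ef\in K$, where $\lambda>0$ and $f=\sum_{k\ge0}f_kx^k$ with $f_0=1$. Let $H$ be the smallest Arf set containing the support of $f$. A branch $\sigma$ is \emph{small} for $h$ if $h^\sigma\prec h$, and \emph{tied} if $h^\sigma\approx h$.

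For a tied branch let $f'=\sum f'_kx^k$ be $h^\sigma$ divided by its leading term. The \emph{level} of $\sigma$ is the largest $k\le\infty$ such that
\begin{equation}\label{level}
f'=\sum_{j\in H,\ j<k}\omega(j)f_jx^j+O(x^k)
\end{equation}
for some \emph{phase} $\omega$ on $H\cap[0,k)$. By a phase we mean a map to the roots of unity with $\omega(0)=1$ and $\omega(j)=\omega(a)\omega(b)/\omega(c)$ for each relation $(a,b,c)$ of $j$. It is unique, since $f_j\ne0$ for new $j$. We call $\omega(a)\omega(b)/\omega(c)$ the \emph{value} of the relation. It is also defined for the relations of the level $k$ itself.

\begin{defn}\label{cond}
We say that $h$ \emph{satisfies the boundary condition at $0$} if:
\begin{itemize}
\item[(B1)] $f_k>0$ for each new $k\in H$.
\item[(B2)] Each branch is small or tied.
\item[(B3)] For each tied branch of finite level $k$,
\[
\begin{cases}
|f'_k|<f_k&\text{if $k$ has no relation,}\\
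\re(f'_k/\zeta)<f_k&\text{if $k$ has relations, all with the same value $\zeta$.}
\end{cases}
\]
\end{itemize}
Nothing is required in (B3) if two relations of $k$ have different values. The condition at $\infty$ is obtained by changing $x$ to $1/x$.
\end{defn}

\begin{thm}\label{main}
A Perron function is a beta function if and only if it satisfies the boundary condition at $0$ and at $\infty$.
\end{thm}

Together with Lemma \ref{normal} this describes all beta functions. For $\beta\in\Z[x^{\pm1}]$ there is a single branch, and only (B1) remains.

\begin{example}
The square of $r=3+3x-x^2+3x^3+3x^4$ has positive coefficients, so
\[
p=1+x^5r(x^2)=1+3x^5+3x^7-x^9+3x^{11}+3x^{13}
\]
is a beta function. The negative coefficient is allowed because $9=7+7-5$. But $9$ is an atom in the sense of Theorem \ref{powers}, and the coefficient of $x^9$ in $p^n$ is $-n$. A Perron function which is not a beta function is given in Example \ref{notbeta}.
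\end{example}

\section{Necessity of the boundary condition}\label{secnec}

We work with formal Puiseux series, ordered by the sign of the leading coefficient. Successive eliminations of the kind used below are a familiar way to study Perron eigenvalues depending on a small parameter (cf.\ \cite{ABG}).

\begin{lem}\label{wiel}
Let $B\ge0$ and $B'$ be square matrices of Puiseux series. Assume that $Bv=\beta v$ with $\beta>0$ and $v>0$, and that for all $i,j$ one has $B'_{ij}\prec B_{ij}$, or $B'_{ij}\approx B_{ij}$, or $B'_{ij}=B_{ij}=0$. Then each eigenvalue $\beta'$ of $B'$ satisfies $\beta'\prec\beta$ or $\beta'\approx\beta$.
\end{lem}

\begin{proof}
Conjugating both matrices by $v$ and dividing by $\beta$, we may assume that $B$ is stochastic. All entries are then bounded, and $\mu=\beta'(0)$ is an eigenvalue of $B'(0)$. Let $v'$ be an eigenvector and let $|v'_i|$ be maximal. Row $i$ shows that $|\mu|\le1$. If $|\mu|=1$ and $B_{ij}(0)>0$, it also shows that $B'_{ij}(0)=\zeta B_{ij}(0)$ for a root of unity $\zeta$, and that $\mu v'_i=\zeta v'_j$. We repeat this from $j$ until an index recurs, and find that $\mu$ is a root of unity.
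\end{proof}

Fix an Arf set $H$, a number $k>0$, a phase $\omega$ on $H\cap[0,k]$, and numbers $\xi\in\R$, $\xi'\in\C$. Let $\R[[H]]$ be the ring of real series with exponents in $H$. For $u$ in this ring put $\omega(u)=\sum_{j\le k}\omega(j)u_jx^j$. This map is multiplicative modulo $o(x^k)$. A \emph{term} of order $a\in\Q$ is a pair $(\tau,\tau')$ of series with
\[
\tau=x^au\,\big(1-\ell\xi x^k+o(x^k)\big),\qquad u\in\R[[H]],\quad u(0)>0,\quad \ell\in\R_{>0},
\]
such that either $\tau'\prec\tau$ or, for a root of unity $\zeta$,
\[
\tau'=\zeta x^a\omega(u)\big(1-\ell\xi'x^k+o(x^k)\big).
\]

A product of terms is a term. So is a sum of two terms of the same order: the new $\ell$ is a weighted mean, and the first alternative holds unless both summands satisfy the second with the same $\zeta$. If $a=0$ and $u(0)<1$, then $((1-\tau)^{-1},(1-\tau')^{-1})$ is a term, because $|1-\tau'(0)|>1-\tau(0)$ unless $\tau'(0)=\tau(0)$.

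A \emph{system} is a pair of square matrices $(B,B')$ whose entries are sums of terms, such that $B$ fixes a positive vector $v$ and $B'$ fixes a non-zero vector $v'$. The sums may be empty, or infinite with orders tending to infinity; all exponents have a common denominator.

\begin{lem}\label{system}
Assume that a system exists.

If $k\notin H$, then $\xi\ge0$, and either $|\xi'|<\xi$ or $\xi'=\zeta\xi$ for a root of unity $\zeta$.

If $k\in H$, then either $\re(\xi'/\omega(k))<\xi$ or $\xi'=\omega(k)\xi$.
\end{lem}

\begin{proof}
One has $B_{ii}\le1$. If $B_{ii}(0)<1$, we eliminate the $i$-th coordinate from both equations. This adds to $B_{jl}$ the quantity $B_{ji}(1-B_{ii})^{-1}B_{il}$, and likewise for $B'$, so it yields a smaller system. A system of size one has $B_{11}=1$. We may thus assume that $B_{ii}(0)=1$ for all $i$.

Let $(\tau_i,\tau_i')$ be the term of order $0$ in the $i$-th diagonal entry, with data $u_i,\ell_i$. Let $(C,C')$ collect all the other terms. Then
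\begin{equation}\label{rows}
(1-\tau_i)v_i=(Cv)_i,\qquad (1-\tau'_i)v'_i=(C'v')_i .
\end{equation}
Call $i$ \emph{resonant} if $\tau_i'(0)=1$. One has
\begin{align*}
1-\tau_i&=1-u_i+\ell_i\xi x^k+o(x^k)&&\text{for all }i,\\
1-\tau'_i&=\omega(1-u_i)+\ell_i\xi'x^k+o(x^k)&&\text{for resonant }i.
\end{align*}
Let $m\le\infty$ be the least positive element of $H$. We argue by induction on the number of elements of $H$ in $(0,k)$.

Suppose that $k\le m$, and take $i$ with $|v_i'|/v_i$ maximal. By \eqref{rows},
\[
|1-\tau_i'|\le(1+o(1))(1-\tau_i)=O(x^k).
\]
So $i$ is resonant, and we compare the coefficients of $x^k$. If $k=m$ we get $|c+\ell_i\xi'/\omega(m)|\le c+\ell_i\xi$ for some real $c$, which gives the assertion. If $k<m$ we get $|\xi'|\le\xi$. When $|\xi'|=\xi>0$, Lemma \ref{wiel} applies to the matrices
\[
\Big(\frac{C_{ij}}{1-\tau_i}\Big),\qquad \Big(\frac{\xi'}{\xi}\,\frac{C'_{ij}}{1-\tau'_i}\Big),
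\]
and shows that $\xi'/\xi$ is a root of unity.

Suppose that $k>m$. We replace the data $(H,k,\omega,\xi,\xi')$ by
\[
H',\qquad k'=k-m,\qquad \omega'(j)=\omega(j+m)/\omega(m),\qquad \xi,\qquad \xi'/\omega(m).
\]
This does not change the assertion to be proved, and $\omega'=\omega$ on $H\cap[0,k']$. Write $1-u_i=x^mz_i$ with $z_i\in\R[[H']]$, and take $M>\max_i|z_i(0)|$. The first equation \eqref{rows} becomes
\[
\big(M+\ell_i\xi x^{k'}+o(x^{k'})\big)v_i=(M-z_i)v_i+x^{-m}(Cv)_i .
\]
For resonant $i$ the second becomes
\[
\Big(M+\frac{\ell_i\xi'}{\omega(m)}x^{k'}+o(x^{k'})\Big)v'_i=\omega'(M-z_i)v'_i+\frac{x^{-m}}{\omega(m)}(C'v')_i .
\]
For the other $i$ we keep the second equation as it is. We now divide each equation by the factor on its left. Since $x^k=o(x^{k'})$, the resonant rows consist of terms for the new data. So do the other rows: there each $\tau'$ has higher order than its partner $\tau$, and we pair the contribution of $M-z_i$ with $0$. We have obtained a system for the new data, and the induction hypothesis applies.
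\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
Let $\beta$ be the spectral radius of $A$. Cofactors give a positive eigenvector with entries in $K$, and each $\beta^\sigma$ is an eigenvalue of $A$. Lemma \ref{wiel} with $B=B'=A$ gives (B2).

Let $\sigma$ be tied and let $k>0$ be finite and at most its level. Assume that the relations of $k$, if any, have a common value, and call it $\omega(k)$. Let $H_k$ be the Arf set generated by $H\cap[0,k)$. It contains $k$ exactly when $k$ has a relation. With $u=\sum_{j<k}f_jx^j$ one has
\[
f=u\big(1+f_kx^k+o(x^k)\big),\qquad f'=\omega(u)\big(1+f'_kx^k+o(x^k)\big).
\]
Therefore $(A/\beta,A/\beta^\sigma)$ is a system for the data $(H_k,k,\omega,f_k,f'_k)$, and Lemma \ref{system} applies. When $\sigma$ is the identity and $k$ is new, it gives $f_k\ge0$, hence (B1). When $k$ is the level of $\sigma$, the cases of equality in the lemma would extend \eqref{level} beyond $k$. The strict inequalities thus hold, and they are (B3). The same proof applies at $\infty$.
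\end{proof}

\section{Blowing up the boundary}\label{secblow}

We now fix a Perron function $\beta$ which satisfies the boundary condition at both ends. We state everything at $0$; the statements at $\infty$ follow by symmetry.

\subsection{Admissible elements}

Let $q$ be the least positive integer such that $K\subset\R((y))$, $y=x^{1/q}$. The \emph{twists} are the branches $y\mapsto\zeta y$ with $\zeta^q=1$. They are always tied, of infinite level.

We call $h\in\cO$ \emph{admissible} if it satisfies the boundary condition, its Arf set $H$ generates the group $\frac1q\Z$, and only the twists have infinite level. We then let $\nu(h)$ be the least $\nu\in\frac1q\N$ such that $H\supset\nu+\frac1q\N$ and all finite levels are at most $\nu$. The new elements are at most $\nu+\frac1q$. When $\nu(h)=0$ one has $f_{1/q}>0$, and every branch is small or a twist.

\begin{lem}
The element $\beta$ is admissible.
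\end{lem}

\begin{proof}
Write $\beta=b(y)$. Suppose that $\eta\,b(\zeta y)$ is a root of $\chi(y^q,\cdot)$, where $|\eta|=|\zeta|=1$. Taking $\zeta y>0$ gives a point of $\cC$ with $|t|=\beta(|z|)$. Hence $\eta=\zeta^q=1$.

A phase defined on all of $H$ is a character of this monoid, so it extends to $\frac1q\Z$. A branch of infinite level thus has the above form, and is a twist.

Next let $|\zeta|=1$ and $\zeta^{qk}=1$ for all $k\in H$. Then $b(y)=\eta\,b(\zeta y)$ for some $\eta$ of modulus one, so $\eta=\zeta^q=1$. The minimality of $q$ gives $\zeta=1$. Thus $H$ generates $\frac1q\Z$.
\end{proof}

\begin{lem}\label{invar}
Let $h=\lambda x^ef$ be admissible, and let $m$ be the least positive element of $H$.

$(1)$ The elements $x^lh^n$ $(l\in\Z$, $n\geq1)$ are admissible, with the same Arf set and the same levels.

$(2)$ Let $\Phi(f)=(f-1)+M(f-1)^2+\cdots$ be a real polynomial in $f-1$, with $M$ larger than a constant depending only on $h$. Then $\Phi(f)$ has Arf set $H'$ and satisfies {\rm (B1)}. Let $f'$ come from a tied branch of finite level $k$. If $k=m$ then $\Phi(f')\prec\Phi(f)$. Otherwise $\Phi(f')\approx\Phi(f)$, the level becomes $k-m$, and {\rm (B3)} holds.
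\end{lem}

\begin{proof}
Let first $\Phi(f)=(f-1)+\cdots$ be any real polynomial in $f-1$, and let $j>0$ be at most the level of $f'$. The monomials of degree at least two contribute to $x^j$ only when $j$ has a relation $(a,b,0)$. Each such contribution for $f'$ is the one for $f$ multiplied by the value of such a relation. Hence
\begin{align*}
&\Phi(f)_j=f_j,\quad\Phi(f')_j=f'_j&&\text{if $j$ has no relation,}\\
&\Phi(f')_j-\zeta\Phi(f)_j=f'_j-\zeta f_j&&\text{if all its relations have the value $\zeta$.}
\end{align*}
This proves (1), since $f^n-1$ is $n$ times such a polynomial.

For (2), note that levels belong to $H$ by (B3), and that $m$ is new. The case $k=m$ is thus (B3) itself. We divide $\Phi(f)$ by its leading term $f_mx^m$, and use the phase $\omega(j+m)/\omega(m)$. Subtracting $m$ identifies the relations $(a,b,c)$ of $j$ having $c>0$ with the relations of $j-m$ in $H'$. A relation $(a,b,0)$ with $a>m$ can be replaced by $(a,b+m,m)$, which has the same value, and similarly if $b>m$. So the only relation lost is $(m,m,0)$, and only $j=2m$ needs attention. There the two coefficients are
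\[
f_{2m}+Mf_m^2,\qquad f'_{2m}+M\omega(m)^2f_m^2 .
\]
The first is positive for large $M$, which gives (B1) and identifies the Arf set.

It remains to treat the level $k=2m$. If two of the remaining relations disagree, nothing is required. If they have a common value $\zeta\ne\omega(m)^2$, then (B3) holds for large $M$ because $\re(\omega(m)^2/\zeta)<1$. In the other cases (B3) for $h$ says that $\re(f'_{2m}/\omega(m)^2)<f_{2m}$. This is the required inequality if some relation remains. If none remains, it implies the required inequality of moduli for large $M$.
\end{proof}

We call an admissible $h$ \emph{reduced} if $\nu(h)=0$, its leading coefficient exceeds $1$, and each branch $\sigma$ either satisfies $\ord h^\sigma>\ord h$ or is obtained from a twist by applying an automorphism of $\C$ to the coefficients.

The choice of the integer $c$ in the next proof is a variant of a device of Soittola \cite{Soit} and Perrin \cite{Perrin}.

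\begin{prop}\label{blow}
Let $h$ be admissible. For arbitrarily large $n$ there are an element $\hat h=x^lh^n$ of order $0$, an integer $c$ with $0\le c<\hat h(0)$, and a polynomial
\begin{equation}\label{gform}
g(t)=(t-c)^r-\sum_{j=1}^rb_j(t-c)^{r-j},\qquad b_j\in\N,\qquad g(\hat h(0))=0,
\end{equation}
with the following property. For all large $N$ the element $h_N=\hat h^Ng(\hat h)$ is admissible, and $\nu(h_N)\le\max(\nu(h)-m,0)$. If $\nu(h)=0$, it is reduced.
\end{prop}

\begin{proof}
By Lemma \ref{invar} (1) we may assume that $h$ has order $0$ and that $h^\sigma(0)=\lambda$ for all tied branches. By (B2) the characteristic polynomial of $h$ over $\Q(x)$ has coefficients in $\Z[x]$. The numbers $h^\sigma(0)$ are thus the roots of a monic polynomial over $\Z$, and those different from $\lambda$ have modulus less than $\lambda$.

Let $g_0$ be the minimal polynomial of $\lambda$, and $g_1$ the product of the irreducible factors different from $g_0$. Fix a large integer $p$ and put
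\[
g(t)=\prod(t-\mu^n),\qquad \hat h=h^n,
\]
where $\mu$ runs over the roots of $g_0g_1^p$ with multiplicity.

If $\lambda=1$, the other $\mu$ are algebraic integers with all conjugates in the open unit disk. They vanish, and \eqref{gform} holds with $c=0$. If $\lambda>1$, take $\kappa<\lambda$ larger than $1$ and than the other $|\mu|$, and put $c=\lfloor\kappa^n\rfloor$. Then
\[
g(t+c)=(t-\lambda^n+c)\sum_j a_jt^{r-1-j},\qquad a_j\sim\binom{r-1}jc^j\quad(n\to\infty).
\]
Hence $b_j=(\lambda^n-c)a_{j-1}-a_j>0$ for large $n$.

Write $\hat h=\lambda^n\hat f$. Then $h_N$ is a positive multiple of a polynomial $\Phi(\hat f)$ as in Lemma \ref{invar}, with $M=N+O(1)$. It has order $m$, and that lemma takes care of (B1) and of the branches tied for $h$.

If $h^\sigma(0)$ is a root of $g_1$, then $h_N^\sigma$ has order greater than $m$, provided $p$ was taken large enough. Suppose that $h^\sigma(0)=\mu\ne\lambda$ is a root of $g_0$. An automorphism of $\C$ carrying $\mu$ to $\lambda$ changes $\sigma$ to a tied branch and preserves orders. So $g(\hat h^\sigma)$ has order at least $m$, and the factor $|\mu/\lambda|^{nN}$ makes $\sigma$ small for $h_N$. This proves the admissibility and the bound on $\nu$.

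If $\nu(h)=0$, the tied branches are twists, and the same discussion gives the condition on branches in the definition of a reduced element. The leading coefficient of $h_N$ tends to infinity with $N$ if $\lambda>1$, and it equals $nf_m$ if $\lambda=1$.
\end{proof}

\subsection{Dominance}

The elements of $\cO$ are functions on $\cC$. We write $h(x)$ for the value at the positive point above $x$. We call $h$ \emph{dominant} on an interval if it is positive there and $|h(z,t)|<h(|z|)$ at all non-positive points with $|z|$ in the interval. When no interval is named we mean $(0,\infty)$. Thus $\beta$ is dominant. By Lemma \ref{curv}, a dominant $h$ satisfies
\begin{equation}\label{convex}
\frac{d^2}{ds^2}\log h(e^s)>0\qquad\forall s\in\R.
\end{equation}

\begin{lem}\label{dom}
$(1)$ An admissible element is dominant near $0$.

$(2)$ Let $\delta$ be dominant. Let $h\in\cO$ be positive on $(0,\infty)$ and dominant near $0$ and near $\infty$. Then $\delta^Nh$ is dominant for large $N$.
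\end{lem}

\begin{proof}
(1) We use induction on $\nu(h)$. If $\nu(h)=0$, the small branches cause no difficulty, and the twists correspond to complex values $y=\rho e^{i\psi}$. Write $\log f=\sum a_jy^j$, where $a_1>0$. Since $1-\cos j\psi\le j^2(1-\cos\psi)$, one has
\begin{equation}\label{cosine}
\sum a_j\rho^j(1-\cos j\psi)>0
\end{equation}
for $\rho$ small and $e^{i\psi}\neq1$. This is the required inequality.

If $\nu(h)>0$, the element $h_N$ of Proposition \ref{blow} is dominant near $0$ by induction. For small $x$ one has $\hat h(x)>\hat h(0)$. By \eqref{gform}, the inequality $|t|\ge\hat h(x)$ then implies $|t^Ng(t)|\ge h_N(x)$. Hence $\hat h$ and $h$ are dominant near $0$.

(2) Only a compact part of $\cC$ matters. Near the positive points, $\cC$ is parametrized by $z=e^{s+i\theta}$. There \eqref{convex} gives
\[
\log|\delta(z)/\delta(|z|)|\le-c\,\theta^2\quad(c>0),\qquad\text{while}\qquad \log|h(z)/h(|z|)|=O(\theta^2).
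\]
Away from the positive points, $|\delta(z,t)|/\delta(|z|)$ is bounded by a constant less than $1$, and the same ratio for $h$ is bounded.
\end{proof}

\begin{example}\label{notbeta}
The polynomial $h=1+x^5+x^7-x^8+x^9+x^{10}$ is positive on $(0,\infty)$ and dominant near $\infty$. It is also dominant near $0$. Indeed in \eqref{cosine} the terms $j=5,7$ contribute at least a positive multiple of $\rho^7(1-\cos\psi)$, and the others $O(\rho^8(1-\cos\psi))$. So $(1+x^5+x^7)^Nh$ is a Perron function for large $N$. The exponent $8$ is new and has coefficient $-1$. Hence this is not a beta function.
\end{example}

\begin{prop}\label{reduce}
There is a dominant $\delta\in\cO$, reduced at $0$ and at $\infty$, such that $\beta$ is a beta function if $\delta$ is one.
\end{prop}

\begin{proof}
Let $h$ be dominant and admissible at both ends. Apply Proposition \ref{blow} at $0$ with $n$ large. By \eqref{convex}, $\hat h$ is increasing and has positive degree at $\infty$. Thus $\hat h-c$ and $g(\hat h)$ are positive on $(0,\infty)$.

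At $\infty$ one has $h_N=\hat h^{N+r}(1+O(1/\hat h))$. The same holds on the tied branches, and the small branches stay small. The degree of $\hat h$ is proportional to $n$, so the correction lies beyond all new elements and all finite levels at $\infty$. Hence $h_N$ is admissible at $\infty$ with the same $\nu$ as $h$, and it is reduced there if $h$ is. By Lemma \ref{dom}, $h_N$ is dominant for large $N$.

The set of positive functions
\[
V=\{(\hat h-c)^i\mid0\le i<r\}\cup\{\hat h^ig(\hat h)\mid0\le i<N\}
\]
satisfies $\hat hV\subset\N[h_N]V$ by \eqref{gform}. By Lemma \ref{closure}, $h$ is a beta function if $h_N$ is one. We start from $\beta$ and repeat this step until the element is reduced at $0$. We then do the same at $\infty$.
\end{proof}

\section{Construction of the matrix}\label{secmat}

It remains to show that the element $\delta$ of Proposition \ref{reduce} is a beta function. We write $\ord$ and $\deg$ for the leading exponents at $0$ and $\infty$, and $\tr$ for the trace from $K$ to $\Q(x)$. In this section ``positive'' means finite and strictly positive on $(0,\infty)$. Replacing $\delta$ by some $x^l\delta^n$, we assume that $\ord\delta\le-2$ and $\deg\delta\ge2$ are integers.

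\subsection{Positivity of traces}

\begin{lem}\label{trace}
Let $h\in K$ be positive, with $\tr(h\cO)\subset\Q[x^{\pm1}]$. For large $n$ the exponents of $\tr(h\delta^n)$ lie in the interval $[\ord(h\delta^n),\deg(h\delta^n)]$. The least coefficient at an integer of this interval tends to $+\infty$ with $n$.
\end{lem}

\begin{proof}
Since $\delta$ is reduced, no branch gives $h\delta^n$ a smaller order, or a larger degree, when $n$ is large. This proves the first assertion.

Let $\lambda_0,\lambda_\infty>1$ be the leading coefficients of $\delta$. By \eqref{convex} one has $\delta(x)\ge\max(\lambda_0x^{\ord\delta},\lambda_\infty x^{\deg\delta})$. Hence
\[
w_\delta(\alpha)>1\qquad\forall\alpha\in[\ord\delta,\deg\delta].
\]
It is thus enough to consider a sequence of integers $j$ in the above intervals with $j/n\to\alpha$, and to show that the coefficient of $x^j$ is $w_\delta(\alpha)^ne^{o(n)}$.

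Let $\alpha$ be interior. We apply Proposition \ref{local} with $r=1$, $m=0$ and
\[
\phi=\log\delta(e^s),\qquad a=h(e^s),\qquad T_n=\tr(h\delta^n)(e^s),
\]
at the point where $\phi'=\alpha$. The function $T_n$ is a fixed linear form, over $\Q[x^{\pm1}]$, in the $n$-th power of the matrix of multiplication by $\delta$ on $\cO$. The eigenvalues of this matrix at $z$ are the $\delta(z,t)$. Thus \eqref{hyp2} follows from dominance.

Let $\alpha=\ord\delta$. Write
\[
x^{-\ord h}h=a(y),\qquad x^{-\ord\delta}\delta=e^{\phi(y)},
\]
so that $a(0)>0$ and $\phi'(0)>0$. In $x^{-\ord(h\delta^n)}\tr(h\delta^n)$ we want the coefficient of $y^k$, where $k=q(j-\ord(h\delta^n))=o(n)$. The $q$ twists contribute equally to it. Let $R_n(y)$ be the sum of the contributions of the other branches. Each of them is small, and either preserves orders or raises that of $\delta$. So on a fixed small disk $R_n$ is holomorphic and is $O(\kappa^n\lambda_0^n)$ with $\kappa<1$. Proposition \ref{local} applies with $r=0$, $m=1$ and $T_n=qae^{n\phi}+R_n$. The case $\alpha=\deg\delta$ is symmetric.
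\end{proof}

\subsection{A positive dual pair}

As in \cite{Lind}, we surround the Perron direction by a finitely generated cone. Here this must be done for all $x$ at once, including $0$ and $\infty$. Let $(e_i)$ be the basis $1,\beta,\beta^2,\dots$ of $\cO$ over $\Z[x^{\pm1}]$. Let $(e_i^*)$ be the dual basis for the trace. It lies in $\partial_t\chi(x,\beta)^{-1}\cO$, so it is continuous on $(0,\infty)$.

\begin{lem}\label{frame}
There are a finite set $V$ of positive elements of $\cO$, containing the $e_i$, and positive elements $\ell_v\in K$, such that
\begin{equation}\label{expand}
h=\sum_{v\in V}\tr(h\ell_v)\,v\qquad\forall h\in K.
\end{equation}
Moreover $D\tr(\delta^{n_0}\ell_v\cO)\subset\Z[x^{\pm1}]$ for some positive integers $D$ and $n_0$.
\end{lem}

\begin{proof}
Write $v=\sum v^{(i)}e_i$. Then \eqref{expand} amounts to the linear equations
\begin{equation}\label{linear}
\sum_v\ell_v\,v^{(i)}=e_i^*\qquad\forall i.
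\end{equation}
In them the $\ell_v$ with $v\notin\{e_i\}$ are free, and they determine the others. We may take the $v$ in $\cO\otimes\Q$ and clear denominators afterwards. We first find, near each point of $[0,\infty]$, a spanning family for which \eqref{linear} has a strictly positive solution.

Let $0<x_0<\infty$. One has $\sum e_i^*e_i=1$. Choose a basis of rational vectors, close to $(e_i^*(x_0))$, which has this vector in the interior of its cone. We get elements $v\in\sum\Q e_i$ with $v(x_0)>0$, and a continuous positive solution near $x_0$. To make $v$ positive we add $(C(x-x_1)^2/x)^n$ with $n$ large. Here $x_1$ and $C$ are rational numbers for which the bracket is less than $1$ at $x_0$, and at least $2$ wherever $v\le0$. This barely changes the coordinates of $v$ at $x_0$.

At $0$, write $K\otimes_{\Q(x)}\Q((x))=\hat K\times K'$, where $\hat K\subset\R((y))$ is the completion of $K$. Then $\hat K=E((\pi))$, where $E\subset\R$ is a number field, $\pi>0$ and $\pi^q\in Ex$. Choose a basis $(u_i)$ of $E$ over $\Q$ whose elements are close to the idempotent of $E\otimes\R$ defined by $E\subset\R$, and which has this idempotent in the interior of its cone. Then the $u_i$ are positive. So are the elements $u_i^*$ of the dual basis, which are the coordinates of the idempotent. Thus
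\[
u_i\pi^j\qquad\text{and}\qquad u_i^*\pi^{-j}/q\qquad(0\le j<q)
\]
are positive dual bases of $\hat K$. If $K'=0$ this solves \eqref{linear} over $\hat K$. Otherwise we use the elements $(u_i\pi^j,\pm e')$, where $e'$ runs over a basis of $K'$, and share each coefficient equally among them.

For a spanning family, the existence of a strictly positive solution is an open condition in the $x$-adic topology. So we may move the family into the dense subring $\cO\otimes\Q$. If $v>0$ on $(0,2\rho]$ with $\rho$ rational, adding $(x/\rho)^n$ with $n$ large makes it positive. The same applies at $\infty$.

By compactness finitely many of these families suffice. Let $V$ be their union with $\{e_i\}$. Each local solution extends to $V$ with small positive coefficients on the added elements. Near $0$ and $\infty$ we may take the free coefficients in $K$, by density. A partition of unity now gives a continuous positive solution of \eqref{linear} on $(0,\infty)$, which agrees near each end with a solution in $K$. It is bounded below by $\epsilon\delta^{-n}$ for some $\epsilon>0$ and $n$.

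It remains to approximate each free coefficient $s$ by an element of $(\cO\otimes\Q)[1/\delta]$, within any given $\epsilon\delta^{-n}$. Let $s=h\in K$ near $0$, and put $\delta_0=x^{-\ord\delta}\delta$. All branches of $\delta_0$ are bounded at $0$. So the coordinates of $\delta_0^Nh$ in the basis $(e_i)$ have orders bounded below independently of $N$. Truncate their Laurent expansions at a fixed high order, and divide the resulting element of $\cO\otimes\Q$ by $\delta_0^N$. For large $N$ we get an element $s_0$ which agrees with $s$ to high order at $0$ and vanishes to high order at $\infty$. Define $s_\infty$ symmetrically. Then $\delta^n(s-s_0-s_\infty)$ is continuous and tends to $0$ at both ends. By the Stone--Weierstrass theorem it is a uniform limit of rational polynomials in $1/\delta$ and $x/\delta$.
\end{proof}

\subsection{Integer coefficients}

\begin{proof}[End of the proof of Theorem \ref{main}]
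For $a\in\ord K^\times$ and $b\in\deg K^\times$, let $B(a,b)$ be the group of vectors $c\in(D^{-1}\Z[x^{\pm1}])^V$ such that the exponents of each $c_v$ lie in
\begin{equation}\label{box}
[a+\ord\ell_v,\ b+\deg\ell_v].
\end{equation}
Let $L(a,b)$ be the subgroup on which $c\cdot V=\sum c_vv$ belongs to $\cO$.

The sum $\bigoplus B(a,b)$ is a finitely generated graded module over the Noetherian ring $\Z[x^{\pm1},X,Y]$. Here $x$ acts by multiplication, and $X$, $Y$ by the inclusions in $B(a-1,b)$ and $B(a,b+1)$. The submodule $\bigoplus L(a,b)$ therefore has a finite set $G$ of homogeneous generators. Thus each $L(a,b)$ is spanned over $\Z$ by those translates $x^jg$, $g\in G$, which lie in it.

Replace every coefficient of $g$ by its fractional part, to get a vector $\bar g$. The element $\bar g\cdot V\in\cO$ is positive or zero. Let $V'$ be the union of $V$ with the non-zero $\bar g\cdot V$. Each $c\in L(a,b)$ is congruent modulo $\Z[x^{\pm1}]^V$ to a sum
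\[
\sum n_{g,j}\,x^j\bar g\in B(a,b),\qquad n_{g,j}\in\{0,\dots,D-1\}.
\]
The coefficients of such sums are bounded by a constant $C$ independent of $a$ and $b$. Consequently, if all the coefficients of $c$ allowed by \eqref{box} exceed $C$, then $c\cdot V\in\N[x^{\pm1}]V'$.

Let $h\in V'$. By Lemmas \ref{trace} and \ref{frame}, this applies for large $n$ to $c_v=\tr(h\delta^n\ell_v)$, with $a=\ord(h\delta^n)$ and $b=\deg(h\delta^n)$. By \eqref{expand} we get
\[
\delta^nV'\subset\N[x^{\pm1}]V'.
\]
Lemma \ref{closure} shows that $\delta$ is a beta function, and by Proposition \ref{reduce} so is $\beta$.
\end{proof}

\section{Towards beta functions of several variables}\label{seclast}

For $d\ge2$ our results bound the class of beta functions from both sides. A polynomial with integer coefficients which satisfies condition (3) of Theorem \ref{powers} is a beta function. Conversely, the restriction of a beta function to any curve $x_i=x^{n_i}$ is a beta function of one variable, and is thus subject to Lemma \ref{normal} and Theorem \ref{main}.

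Proposition \ref{local} holds in every dimension. One step which we cannot extend is the induction of \S\ref{secblow}. In one variable each passage from $H$ to $H'$ removes at least $1/q$ from the exponents. In an irrational direction the amounts removed can have a finite sum, so that some terms are never reached. We do not know whether the boundary conditions in all directions, together with the inequality of Perron, characterize beta functions when $d\ge2$.

\end{document}
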